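\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
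\newcommand{\bfA}{{\mathbf A}}

\begin{document}

\title[Uniform Bounds for Squarefree Doubly Primitive Divisors]{Uniform Bounds for Squarefree Doubly Primitive Divisors in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37P05; Secondary 11G50, 37P30}

\begin{abstract}
Let $K$ be a number field or a function field, let $\varphi\in K(x)$ have degree $d\geq2$, and let $\alpha\in\bP^1(K)$ have infinite orbit. In characteristic $0$, and for $\alpha$ of positive canonical height, Ghioca, Nguyen and Tucker proved that all but finitely many admissible pairs $(m,n)$ occur as the squarefree portrait of $\alpha$ modulo a prime. Their exceptional set depends on $\varphi$. We bound it independently of $\varphi$ and $\alpha$, with the optimal dependence on the set of excluded primes, and we find the order of magnitude of the weighted number of primes realizing a given pair. We also remove the restriction on the characteristic: in characteristic $p$ the only new obstruction is that $\varphi$ and $\varphi^m(\alpha)$ are defined over $K^p$ in some coordinate. The results are unconditional for function fields. For number fields we assume Vojta's conjecture for points of bounded degree.
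\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a rational function $\varphi$ and a point $\alpha$ of $\bP^1$, we put $\alpha_j=\varphi^j(\alpha)$. The point $\alpha$ has \emph{portrait} $(m,n)$ if $\alpha_m$ is the first periodic point of its orbit and has exact period $n$. It is \emph{wandering} if its orbit is infinite.

In this paper $K$ is a number field, or the function field of a curve over an algebraically closed field $\kappa$ of any characteristic $p\geq0$. Let $M_K$ be its set of places; the finite places are also called primes. In the number field case we put $N_\fp=\log\#(\fo_\fp/\fp)$ for a prime $\fp$, and $g_K=\log|\mathrm{disc}\,K|$. In the function field case we put $N_\fp=1$, and $g_K$ is the genus. For $S\subset M_K$, let $N_S$ be the sum of $N_\fp$ over the primes in $S$. The Weil height relative to $K$ is denoted by $h$, and the associated canonical height of $\varphi$ by $\hhat$.

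By a theorem of Schinzel \cite{Sch74}, which extends those of Bang and Zsigmondy, $a^n-b^n$ has a primitive divisor once $n$ exceeds a bound depending only on the degree of $a/b$ (for coprime nonzero algebraic integers whose ratio is not a root of unity). Ingram and Silverman \cite{IS09} proposed a two-parameter dynamical analogue, later corrected by Faber and Granville \cite{FG11}: almost every pair $(m,n)$ should be the portrait of a given wandering point modulo some prime. Ghioca, Nguyen and Tucker settled this for function fields of characteristic $0$ in \cite{GNT15}, and Doyle \cite{Doy18} gave explicit results for unicritical polynomials. For the one-parameter sequence $(\alpha_j)$, primitive divisors are studied in \cite{GNT13}, uniformly for polynomials in \cite{Loo20}, and in characteristic $p$ in \cite{HJ20,CHT23}. Our subject is the refinement introduced by Ghioca, Nguyen and Tucker in \cite{GNT18}, where the prime is required to occur with multiplicity one.

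\begin{defi}\label{def:squarefree}
The point $\alpha$ has \emph{squarefree portrait} $(m,n)$ modulo $\fp$ if $\varphi$ has good reduction at $\fp$, the reduction of $\alpha$ has portrait $(m,n)$, the points $\alpha_m,\alpha_{m+n}$ are finite, and $\ord_\fp(\alpha_{m+n}-\alpha_m)=1$. It has \emph{transverse portrait} $(m,n)$ modulo $\fp$ if this holds in some coordinate on $\bP^1_K$ in which $\alpha_m$ is $\fp$-integral.
\end{defi}

The first notion is that of \cite{GNT18}, and the second is its coordinate-free form. The next definition is also from \cite{GNT18}, where examples explain why each condition is needed. We say that $\varphi$ is \emph{dynamically unramified} over $y$ if there are infinitely many $z\in\bP^1(\overline K)$ such that, for some $j$, the map $\varphi^j$ is unramified at $z$ and sends $z$ to $y$.

\begin{defi}\label{def:A}
For wandering $\alpha$, the set of \emph{admissible} pairs is $\bfA(\varphi,\alpha)=A_1(\varphi,\alpha)\times A_2(\varphi)$, where:
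\begin{itemize}
\item[(i)] $0\in A_1(\varphi,\alpha)$ if $\varphi$ is dynamically unramified over $\alpha$. An integer $m\geq1$ lies in $A_1(\varphi,\alpha)$ if $\alpha_m$ has a preimage $\eta\neq\alpha_{m-1}$ at which $\varphi$ is unramified and over which $\varphi$ is dynamically unramified.
\item[(ii)] $n\in A_2(\varphi)$ if $\varphi^n(x)-x$ has a simple zero $\beta\in\overline K$ of exact period $n$, and $\beta$ has a preimage $\eta\neq\varphi^{n-1}(\beta)$ at which $\varphi$ is unramified and over which $\varphi$ is dynamically unramified.
\end{itemize}
\end{defi}

The main theorem of \cite{GNT18} is as follows. Suppose that $K$ has characteristic $0$, that $S$ is a finite set containing the primes of bad reduction, and that $\hhat(\alpha)\geq\tau>0$. Then, outside a finite set depending on $K$, $\varphi$, $N_S$ and $\tau$, every admissible pair with $\alpha_m,\alpha_{m+n}\neq\infty$ is a squarefree portrait modulo some $\fp\notin S$. The proof rests on Vojta's conjecture for $\bP^1\times\bP^1$ over number fields, and on Yamanoi's second main theorem \cite{Yam04} over function fields. The latter is false in characteristic $p$, where a new obstruction appears.

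\begin{defi}\label{def:descend}
For a function field $K$, put $K_0=\kappa$ if $p=0$ and $K_0=K^p$ if $p>0$. A pair $(\varphi,z)$ with $z\in\bP^1(K)$ \emph{descends} if there is $\sigma\in\PGL_2(K)$ such that $\sigma\circ\varphi\circ\sigma^{-1}$ and $\sigma(z)$ are defined over $K_0$. Over a number field, no pair descends.
\end{defi}

\begin{example}\label{eg:descend}
Suppose that $(\varphi,\alpha_m)$ descends and that $n\geq3$. If $\alpha$ had transverse portrait $(m,n)$ modulo $\fp$, then a cross-ratio of $\alpha_m,\alpha_{m+1},\alpha_{m+2},\alpha_{m+n}$ would have a simple zero at $\fp$. This is impossible, because the cross-ratio lies in $K_0$. For $n\leq2$, such a prime must be one of the finitely many primes of bad reduction of $\sigma\circ\varphi\circ\sigma^{-1}$, and each of these accounts for at most one portrait.
\end{example}

Our main result says that there is no other obstruction, and it bounds the exceptional pairs uniformly.

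\begin{thm}\label{thm:main}
Let $d\geq2$. If $K$ is a number field, assume Conjecture~\ref{conj:Vojta}. There is a constant $C_1$ with the property below. It depends only on $d$ and $[K:\Q]$ in the number field case, and only on $d$ and $g_K$ in the function field case.

Let $\varphi\in K(x)$ have degree $d$, let $\alpha\in\bP^1(K)$ be wandering, let $(m,n)\in\bfA(\varphi,\alpha)$, and suppose that $(\varphi,\alpha_m)$ does not descend. Let $S\subset M_K$ be finite.
\begin{itemize}
\item[(a)] If $m+n\geq C_1+\log_d(1+g_K+N_S)$, then $\alpha$ has transverse portrait $(m,n)$ modulo some prime $\fp\notin S$.
\item[(b)] If $S$ contains the primes of bad reduction, $\alpha_m\neq\infty$, and
\[m+n\geq C_1+\log_d\bigl(1+g_K+N_S+\hhat(\infty)\bigr),\]
then $\alpha$ has squarefree portrait $(m,n)$ modulo some prime $\fp\notin S$.
\end{itemize}
\end{thm}

Note that $C_1$ does not depend on $\varphi$, on a lower bound for $\hhat(\alpha)$, or on the characteristic. When $p=0$, a pair with $\hhat(\alpha)>0$ does not descend, so (b) implies the conclusion of \cite{GNT18}. The term $\hhat(\infty)$ vanishes for polynomials. Section~\ref{sec:eg} shows that it cannot be omitted in general, and that the dependence on $N_S$ and on the discriminant is optimal.

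Theorem~\ref{thm:main} is deduced from a count of the primes in question. Put $\gamma=g_K$ in the number field case and $\gamma=g_K\log(3n)$ in the function field case.

\begin{thm}\label{thm:count}
Keep the hypotheses of Theorem~\ref{thm:main}. Let $\cP$ (respectively $\cP'$) be the set of primes modulo which $\alpha$ has transverse (respectively squarefree) portrait $(m,n)$. There is $C_2>0$, depending only on $d$ and, for number fields, on $[K:\Q]$, such that the following hold when $m+n\geq C_2$.
\begin{itemize}
\item[(a)] $N_{\cP}\geq C_2^{-1}d^{m+n}\hhat(\alpha)-\gamma$.
\item[(b)] If $S$ contains the primes of bad reduction and $\alpha_m\neq\infty$, then
\[N_{\cP'\setminus S}\geq C_2^{-1}d^{m+n}\hhat(\alpha)-\gamma-N_S-\hhat(\infty).\]
\end{itemize}
\end{thm}

For fixed $K$ and $d$, the lower bound in (a) has the correct order of magnitude (Remark~\ref{rem:upper}). The uniformity in $\varphi$ comes from the following form of the dynamical Lang conjecture \cite[Conjecture~4.98]{Sil07}. Here $h(\psi)$ is the height of the coefficient vector of $\psi$.

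\begin{thm}\label{thm:height}
If $K$ is a number field, assume Conjecture~\ref{conj:Vojta}. Let $\varphi\in K(x)$ be separable of degree $d\geq2$, let $\alpha\in\bP^1(K)$ be wandering, and suppose that $(\varphi,\alpha)$ does not descend. Then $\varphi$ has a $\PGL_2(K)$-conjugate $\psi$ such that:
\begin{itemize}
\item[(a)] for number fields, $1+h(\psi)\leq C_3(d,[K:\Q])\,\hhat(\alpha)$;
\item[(b)] for function fields, $1+h(\psi)\leq C_3(d)\,(g_K+\hhat(\alpha))$, and moreover $\hhat(\alpha)\geq c(d,g_K)>0$.
\end{itemize}
\end{thm}

\begin{remark}
Conjecture~\ref{conj:Vojta} is stronger than the case of Vojta's conjecture assumed in \cite{GNT18}. Proofs of it were announced in December 2026; see \cite[Section~1]{Lev26} and \cite[Theorem~2.2]{JOP26}. We keep it as a hypothesis. Our proofs use compactness, so they do not give explicit values for the constants.
\end{remark}

Several ideas are taken from earlier work. The use of unramified backward orbits comes from \cite{GNT13,GNT18}. Combining Vojta's conjecture with the local distribution of points of small height is due to Looper \cite{Loo21}, who treated polynomials. Over function fields we first bound the height by the number of bad places, and then work at the places of bounded complexity. This is the strategy of Hindry and Silverman \cite{HS88} for elliptic curves, extended to abelian varieties by Looper and Yap \cite{LY26}; for related uniformity in one-parameter families of maps, see \cite{JX26}. The special role of Riccati equations in characteristic $p$ goes back to Osgood \cite{Osg75}, and was used in dynamics by Hindes and Jones \cite{HJ20}.

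The paper is organized as follows. Section~\ref{sec:eg} contains examples, and Section~\ref{sec:heights} contains preliminaries on heights. The proof needs two inputs: Theorem~\ref{thm:height}, and a statement about elements that take many small values only with multiplicity. We obtain both for number fields in Section~\ref{sec:Vojta} and for function fields in Section~\ref{sec:ff}; Yamanoi's theorem is not used. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:count}, and determines which large periods are admissible.

\section{Examples}\label{sec:eg}

Let $\varphi(x)=x^2+c$, in characteristic other than $2$. The only finite point over which $\varphi$ is not dynamically unramified is $c$. Hence $0\in A_1(\varphi,\alpha)$ unless $\alpha=c$, and $m\geq1$ lies in $A_1(\varphi,\alpha)$ unless $\alpha_{m-1}\in\{0,-c\}$.

The second symmetric function of the fixed point multipliers is $4c$. So if a conjugate of $\varphi$ has good reduction at a prime $\fp\nmid2$, then $\varphi$ does too. For $n>1$, a transverse portrait modulo such a prime is therefore a squarefree portrait.

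\subsection{Number field case}
By Proposition~\ref{prop:A2}, the set $A_2(\varphi)$ contains all $n$ beyond an absolute constant. Assuming Conjecture~\ref{conj:Vojta}, Theorem~\ref{thm:main}(a) gives an \emph{absolute} constant $C$ with the following property. For all $c\in\Q$, all wandering $\alpha\in\Q$, all $m\in A_1(\varphi,\alpha)$ and all $n\geq C$, the point $\alpha$ has squarefree portrait $(m,n)$ modulo some odd prime.

\subsection{Function field case}
Suppose that $c\notin K_0$. Then no pair $(\varphi,z)$ descends, since $4c$ is a conjugacy invariant. Comparing coefficients shows that $2xu(x)=\lambda u(x^2+c)$ has no nonzero polynomial solution $u$, so Proposition~\ref{prop:A2} applies again. The previous statement thus holds over $K$ unconditionally, with $C$ depending only on the genus.

To test sharpness, take $K=\kappa(t)$, $c=t$, $\alpha=0$, $m\geq2$ and $n\in A_2(\varphi)$. Then $f=\alpha_{m+n}-\alpha_m$ is a polynomial of degree $2^{m+n-1}$.
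\begin{itemize}
\item[(1)] If $S$ is the set of zeros of $f$, then $N_S\leq2^{m+n-1}$ and no prime outside $S$ realizes $(m,n)$. So the term $\log_dN_S$ is optimal.
\item[(2)] There is a quadratic extension of genus less than $2^{m+n-1}$ that is ramified at all zeros of $f$, and over it $\cP$ is empty. So $\gamma$ is optimal up to the factor $\log(3n)$. The same construction for $x^2+1$ over $\Q$ shows that the discriminant term is optimal.
\item[(3)] In the coordinate $1/(x-\alpha_{m+2n})$, the map has good reduction away from $t=\infty$, but $\alpha_{m+n}-\alpha_m$ acquires a pole at every zero of $f$. So $\hhat(\infty)$ cannot be omitted.
\end{itemize}

\section{Absolute values and heights}\label{sec:heights}

Unless subscripts indicate otherwise, the constants implied by $\ll$ and $O$ depend only on $d$ and, for number fields, on $[K:\Q]$.

\subsection{Absolute values}
We normalize the absolute values $\|\cdot\|_v$ so that the product formula holds, with $\|x\|_\fp=e^{-N_\fp\ord_\fp x}$. Vectors and forms carry the maximum norm. For a place $w\mid\fp$ of a finite extension $L/K$, let $\ord_w$ be the valuation that \emph{extends} $\ord_\fp$. We give $w$ the \emph{mass} $N_\fp[L_w:K_\fp]/[L:K]$, and write $\int$ for sums over finite places weighted by mass.

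Put $\ord^{\pm}=\max(0,\pm\ord)$. Then $\int\ord^+z\leq h(z)$ for $z\neq0$, with equality for function fields. For points $x\neq y$ with $w$-primitive coordinate vectors $X,Y$, put $i_w(x,y)=\ord_w(X\wedge Y)$. We say that $x$ and $y$ \emph{meet} at $w$ if $i_w(x,y)>0$. We have the standard estimates
\begin{equation}\label{eq:basic}
\int i_w(x,y)\leq h(x)+h(y)+O(1),\qquad |\hhat-h|\ll1+h(\varphi).
\end{equation}
The values of $\varphi$ at distinct points $z_0,\dots,z_{2d}$ give linear equations that determine its coefficients up to a scalar. By Cramer's rule,
\begin{equation}\label{eq:interp}
h(\varphi)\ll\max_j\bigl(h(z_j)+h(\varphi(z_j))\bigr)+1,
\end{equation}
and the term $1$ can be dropped for function fields.

\subsection{Green's functions}
Let $\Phi$ be a homogeneous lift of $\varphi$, and put $\Lambda_v(X)=\lim_k d^{-k}\log\|\Phi^k(X)\|_v$. The function
\[G_v(x,y)=-\log\|X\wedge Y\|_v+\Lambda_v(X)+\Lambda_v(Y)-\frac{\log\|\Res\Phi\|_v}{d(d-1)}\]
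is independent of the lifts and of the coordinate, and
\begin{equation}\label{eq:sumG}
\sum_{v\in M_K}G_v(x,y)=\hhat(x)+\hhat(y)
\end{equation}
for distinct $x,y\in\bP^1(K)$; see \cite[Chapter~10]{BR10}. At a prime of good reduction, $G_\fp=N_\fp i_\fp$. Thus $i_\fp$ is the same in all coordinates in which $\varphi$ has good reduction. In any of them, a portrait $(m,n)$ is transverse exactly when $i_\fp(\alpha_m,\alpha_{m+n})=1$.

For finite $v$, let $\rho_v$ be the minimum of $\log(\|\Phi\|_v^{2d}/\|\Res\Phi\|_v)$ over all coordinates on $\bP^1_K$. For archimedean $v$, let $\rho_v$ be $1$ plus the infimum of the absolute value of this quantity. A coordinate is \emph{$v$-minimal} if the quantity has absolute value at most $\rho_v$. In such a coordinate, with $\|\Phi\|_v=1$, we have $\log\|\Phi(X)\|_v=d\log\|X\|_v+O(\rho_v)$. Telescoping gives
\begin{equation}\label{eq:escape}
\log\|\Phi^k(X)\|_v=d^k\Lambda_v(X)+O(\rho_v)\qquad(k\geq0).
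\end{equation}
Put $\rho=\sum_v\rho_v$, and let $s$ be the sum of $N_\fp$ over the primes with $\rho_\fp>0$. By the product formula, every conjugate $\psi$ satisfies $s\leq\rho\ll1+h(\psi)$, and $\rho\leq2d\,h(\psi)$ for function fields.

For a finite set $T\subset\bP^1(K)$, let $e_v(T)$ be the average of $G_v(x,y)$ over the pairs of distinct points of $T$. We need a form of Baker's bound \cite{Bak06} that is uniform in $\varphi$; the proof is his.

\begin{lemma}\label{lem:Baker}
If $|T|=N\geq2$, then $e_v(T)\geq-C_4\rho_v/\sqrt N$, where $C_4$ depends only on $d$.
\end{lemma}

\begin{proof}
By \eqref{eq:escape} we have $G_v\geq-O(\rho_v)$. By averaging over subsets, it therefore suffices to treat $N=q^2$ with $q=d^k$. Use a $v$-minimal coordinate with $\|\Phi\|_v=1$, and lifts $X_1,\dots,X_N$ of norm $1$. Write $\Phi^k=(F_0,F_1)$.

Consider the $N$ forms $x_0^{a}x_1^{q-1-a}F_0^{b}F_1^{q-1-b}$ of degree $N-1$, where $0\leq a,b<q$. Their determinant in the monomial basis is $\pm\Res(\Phi^k)^{q(q-1)/2}$ by \cite[Section~6]{BR06}, and $\Res(\Phi^k)=\pm\Res(\Phi)^{q(q-1)/(d(d-1))}$. Evaluating the forms at the $X_j$ and using \eqref{eq:escape}, we get
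\[\sum_{j<l}\log\|X_j\wedge X_l\|_v+\frac{q^2(q-1)^2}{2d(d-1)}\log\|\Res\Phi\|_v\leq q(q-1)\sum_j\Lambda_v(X_j)+O(q^3\rho_v).\]
Since $\Lambda_v(X_j)$ and $\log\|\Res\Phi\|_v$ are $O(\rho_v)$, this says that $\binom N2e_v(T)\geq-O(q^3\rho_v)$.
\end{proof}

Let $\alpha$ be wandering. Let $\Sigma_M$ be the set of primes $\fp$ such that $\rho_\fp>0$, or $G_\fp(\alpha_j,\alpha_k)>0$ for some $j<k\leq M$. Outside $\Sigma_M$, all cross-ratios of four of the points $\alpha_0,\dots,\alpha_M$ are units.

\begin{lemma}\label{lem:collisions}
For every $M\geq1$ and $\epsilon>0$, we have $N_{\Sigma_M}\leq s+\epsilon\rho+O_{M,\epsilon}(\hhat(\alpha))$.
\end{lemma}

\begin{proof}
Take $T=\{\alpha_0,\dots,\alpha_{N-1}\}$ with $N\geq2M$. If $\fp\in\Sigma_M$ and $\rho_\fp=0$, then the reduced orbit has at most $M$ elements. So at least $N^2/M-N$ ordered pairs of distinct points of $T$ meet at $\fp$, and $e_\fp(T)\geq N_\fp/(2M)$. Now \eqref{eq:sumG} and Lemma~\ref{lem:Baker} give
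\[(N_{\Sigma_M}-s)/(2M)\leq2d^N\hhat(\alpha)+C_4\rho/\sqrt N.\]
It remains to choose $N$ large.
\end{proof}

\subsection{Small elements}\label{subsec:small}
We will study a hypothetical sequence of counterexamples in the language of small functions from Nevanlinna theory. Fix a nonprincipal ultrafilter on $\N$. Limits in $i$, the symbol $o$, and the words ``almost all $i$'' refer to it.

Let $(K_i)$ be a sequence of function fields, or of number fields of one degree. Let $H_i\to\infty$ be real numbers with $g_{K_i}=o(H_i)$. Let $K^*$ be the ultraproduct of the $K_i$, and let $\Omega$ be its algebraic closure. The elements of $\Omega$ are represented by sequences $z_i\in\overline{K_i}$ of bounded degree over $K_i$. We usually omit the index $i$.

A point $z\in\bP^1(\Omega)$ is \emph{small} if $h(z)=o(H)$. The finite small points form an algebraically closed field $\cK$. We write $\cK^s$ for the subfield of those that are separable over $K^*$. A sequence of sets of places is \emph{negligible} if its mass is $o(H)$. We will use two facts.
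\begin{itemize}
\item[(S1)] Two distinct small points meet only on a negligible set, by \eqref{eq:basic}. In particular, a nonzero element of $\cK$ is a unit outside a negligible set.
\item[(S2)] If $L$ is generated over $K^*$ by finitely many elements of $\cK^s$, then $g_L=o(H)$. Indeed, $g_{K(z)}\ll_{[K(z):K]}1+g_K+h(z)$, by Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti09} for function fields and by \cite[Theorem~2]{Sil84} for number fields.
\end{itemize}

\begin{defi}\label{def:multiple}
An element $a\in K^*$ is \emph{large} if $0<\lim h(a)/H<\infty$; it is then transcendental over $\cK$. An element $r\in\cK^s$ is a \emph{multiple value} of $a$ if the set of places $w$ with $0<\ord_w(a-r)<2$ is negligible.
\end{defi}

\section{Vojta's conjecture and its consequences}\label{sec:Vojta}

In this section all global fields are number fields. The following is \cite[Conjecture~2.3]{Voj98}.

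\begin{conjecture}\label{conj:Vojta}
Let $X$ be a smooth projective integral variety over $\Q$, let $D$ be a reduced normal crossings divisor, and let $A$ be a big divisor. Let $e\geq1$ and $\epsilon>0$. There are a proper closed subset $Z\supseteq D$ and a constant $C$ such that
\[h_{K_X+D}(P)\leq N^{(1)}(D,P)+g_L+\epsilon h_A(P)+C\]
for all number fields $L$ of degree at most $e$ and all $P\in(X\setminus Z)(L)$. Here heights are relative to $L$, and $N^{(1)}(D,P)$ is the sum of $N_\fp$ over the primes of $L$ at which $P$ meets $D$ on a fixed model.
\end{conjecture}

Vojta takes $L=\Q(P)$. This is equivalent, since $(N^{(1)}+g_L)/[L:\Q]$ does not decrease when $L$ is enlarged, by Dedekind's bound for the different.

\begin{proof}[Proof of Theorem~\ref{thm:height}(a)]
Choose the coordinate with $(\alpha_0,\alpha_1,\alpha_2)=(0,1,\infty)$. We may replace $K$ by the field of definition of $\varphi$, and then $g_K\ll1+h(\varphi)$ by \cite{Sil84}.

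Apply the conjecture to $(\bP^1)^k$, with $D$ the sum of the pullbacks of $[0]+[1]+[\infty]$, with $A=K_X+D$, and with $\epsilon=1/2$. We obtain a constant $C$ and a polynomial $f\neq0$ that vanishes on $Z$. Put $M=2\deg f+2d+4$, and let
\[E=\{\alpha_j:\ 3\leq j\leq M,\ h(\alpha_j)>2(N_{\Sigma_M}+g_K+C)/k\}.\]
A point of $E^k$ meets $D$ only at primes of $\Sigma_M$, so it violates Vojta's inequality. Hence $f$ vanishes on $E^k$, and $|E|\leq\deg f$.

There are thus $2d+1$ indices $3\leq j<M$ with $\alpha_j,\alpha_{j+1}\notin E$. By \eqref{eq:interp} and Lemma~\ref{lem:collisions} with $\epsilon=1$,
\[h(\varphi)\ll h(\varphi)/k+O_k(1+\hhat(\alpha)).\]
For large $k$ this gives $h(\varphi)\ll1+\hhat(\alpha)$. If $\hhat(\alpha)\leq1$, then Northcott's theorem leaves finitely many possibilities for $\varphi$, and $\alpha=0$ is wandering. Hence $\hhat(\alpha)\gg1$.
\end{proof}

\begin{prop}\label{prop:multiple nf}
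Assume Conjecture~\ref{conj:Vojta}. A large element $a$ has at most four multiple values.
\end{prop}

\begin{proof}
Suppose that $r_1,\dots,r_5$ are distinct multiple values, and put $L=K^*(r_1,\dots,r_5)$. Let $Y$ be a smooth projective model of $\Q(r_1,\dots,r_5)$ on which the $r_j$ are morphisms to $\bP^1$. Let $X\to\bP^1\times Y$ be a log resolution of the union of their graphs that is an isomorphism over the generic point of $Y$. Let $D$ be the strict transform of that union.

The inclusion $\Q(Y)\subset\cK$ gives a point $y\in Y(L)$ of height $o(H)$. As $a$ is transcendental over $\cK$, the point $(a,y)$ lifts to a generic point $P$ of $X$. Thus $P_i$ avoids any given proper closed subset for almost all $i$.

The class $K_X+D$ differs from the pullback of $\cO_{\bP^1}(3)$ by a divisor that does not dominate $Y$. Such a divisor lies between the pullbacks of $-B$ and $B$, for some effective divisor $B$ on $Y$. Hence, normalizing heights to $K$, we have $h_{K_X+D}(P)=3h(a)+o(H)$.

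Outside a set of bounded mass, $P$ meets $D$ only where $a$ meets some $r_j$. As $r_j$ is a multiple value, the places where $a$ meets $r_j$ have mass at most $h(a)/2+o(H)$. Apply the conjecture with $\epsilon=1/4$, and with $A$ the sum of the pullbacks of $\cO_{\bP^1}(1)$ and of an ample class on $Y$. By (S2) we get $\frac{11}4h(a)\leq\frac52h(a)+o(H)$, a contradiction.
\end{proof}

\section{Differential inequalities and their consequences}\label{sec:ff}

In this section $K$ is a function field of genus $g$. By Riemann--Roch and extraction of $p$-th roots, there is $t\in K\setminus K_0$ with $h(t)\leq g+1$. The derivation $\delta=d/dt$ has kernel $K_0$ on $K$, and it extends to separable extensions. We write $\varphi'$ for the derivative in $x$, and $\varphi^\delta$ for the image of $\varphi$ under the extension of $\delta$ to $K(x)$ that kills $x$. Thus $\delta(\varphi(z))=\varphi'(z)\delta z+\varphi^\delta(z)$.

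\subsection{Riccati equations}
Let $R\in\overline K(x)$. We say that $z$ \emph{solves} $R$ if $R$ is regular at $z$ and $\delta z=R(z)$. At infinity we use the coordinate $y=1/x$, in which $R$ becomes $-y^2R(1/y)$. With this convention, let $\pol(R)$ be the number of poles of $R$, counted with multiplicity. Then $\pol(R)\leq\deg R$. Moreover $\pol(R)=0$ exactly when $R$ is a polynomial of degree at most $2$, that is, a \emph{Riccati equation}. We write
\[R\to\widetilde R\qquad\text{if}\qquad\widetilde R\circ\varphi=\varphi'R+\varphi^\delta.\]

\begin{lemma}\label{lem:Riccati}
\begin{itemize}
\item[(a)] If $R\to\widetilde R$, then $d\pol(\widetilde R)\leq\pol(R)$, and $\varphi$ sends solutions of $R$ to solutions of $\widetilde R$.
\item[(b)] If $R\to R$ and a wandering point $z\in\bP^1(K)$ solves $R$, then $(\varphi,z)$ descends.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given a point $z$, choose charts in which $z$ and $\varphi(z)$ are finite. Then $\varphi'$ and $\varphi^\delta$ are regular at $z$, so the pole order of $\widetilde R\circ\varphi$ at $z$ is at most that of $R$. Summing over $z$ gives the inequality. The second assertion now follows from the chain rule.

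(b) By (a), $R=c_2x^2+c_1x+c_0$, and the whole orbit of $z$ solves $R$. Two solutions satisfy $\delta(z_1-z_2)/(z_1-z_2)=c_2(z_1+z_2)+c_1$, so $\delta$ kills the cross-ratio of any four. After three points of the orbit are moved to $0,1,\infty$, the orbit therefore lies in $\bP^1(K_0)$. By interpolation, $\varphi$ is then defined over $K_0$.
\end{proof}

An \emph{eigenfield} of $\varphi$ with eigenvalue $\lambda$ is a nonzero polynomial $u$ of degree at most $2$, over the algebraic closure, such that $\varphi'u=\lambda\cdot u\circ\varphi$. We view $u$ as the vector field $u(x)\,d/dx$, so the notion is independent of the coordinate. An integer $n$ is \emph{resonant} if some eigenfield has $\lambda^n=1$.

\begin{lemma}\label{lem:resonant}
Let $n\in A_2(\varphi)$, and let $\beta$ be as in Definition~\ref{def:A}. Then no eigenfield vanishes at $\beta$, and $n$ is not resonant.
\end{lemma}

\begin{proof}
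We have $(\varphi^j)'u=\lambda^j\cdot u\circ\varphi^j$ for all $j$. If $u(\beta)=0$, then $u$ vanishes at the infinitely many unramified iterated preimages of $\beta$, which is absurd. Taking $j=n$ now gives $\lambda^n=(\varphi^n)'(\beta)\neq1$.
\end{proof}

\subsection{A determinant inequality}
Let $q\geq1$ and $N=2q+2$. For $T=\{z_1,\dots,z_N\}\subset K$, let $\cD(T)$ be the determinant whose $j$-th row is
\begin{equation}\label{eq:row}
(1,\ z_j,\ \dots,\ z_j^{q+1},\ \delta z_j,\ z_j\delta z_j,\ \dots,\ z_j^{q-1}\delta z_j).
\end{equation}
Put $V(T)=\prod_{j<l}(z_j-z_l)$ and
\[\omega_T=\cD(T)^{N-1}\,V(T)^{-(q+1)}\,(dt)^{q(N-1)}.\]

Up to sign, this pluridifferential depends neither on $t$ nor on the coordinate. The first claim is clear. For the second, lift $z_j$ to $Z_j\in K^2$. The row then consists of the monomials of degree $q+1$ in $Z_j$, followed by $Z_j\wedge\delta Z_j$ times the monomials of degree $q-1$. Scaling $Z_j$ by $c$ multiplies $\cD$ by $c^{q+1}$ and $V$ by $c^{N-1}$. For $\sigma\in\mathrm{GL}_2(K)$, the expression $\sigma Z\wedge\delta(\sigma Z)$ equals $\det\sigma\cdot Z\wedge\delta Z$ plus a quadratic form in $Z$. By column operations, $\sigma$ multiplies $\cD$ by $(\det\sigma)^{(q+1)^2}$. It multiplies $V$ by $(\det\sigma)^{(q+1)(N-1)}$, and the claim follows.

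\begin{lemma}\label{lem:nondegenerate}
There is $M=M(d,q)$ with the following property. If $\alpha$ is wandering and $(\varphi,\alpha_M)$ does not descend, then some set $T$ of $2q+2$ finite points among $\alpha_0,\dots,\alpha_M$ has $\cD(T)\neq0$.
\end{lemma}

\begin{proof}
Otherwise the rows \eqref{eq:row} attached to these points have rank less than $N$. So there are polynomials $P,Q$ of degree at most $q+1$, not both zero, with $Q(\alpha_j)\delta\alpha_j=P(\alpha_j)$ for every finite $\alpha_j$ with $j\leq M$. For large $M$ we have $Q\neq0$; put $R=P/Q$.

The function $R\circ\varphi-\varphi'R-\varphi^\delta$ has degree $O_q(1)$, and it vanishes at all but $O_q(1)$ of these points. For large $M$ it is therefore zero, and $\alpha_M$ solves $R$ by Lemma~\ref{lem:Riccati}(a). This contradicts Lemma~\ref{lem:Riccati}(b).
\end{proof}

Let $v$ be a place with uniformizer $\pi$, and choose a coordinate in which $T\subset\fo_v$. A \emph{disc} is a residue class of $\fo_v$ modulo $\pi^j$ for some $j\geq1$. For a disc $\cB$, put $k_\cB=|T\cap\cB|$. Let $\ell_v(T)$ be the sum of $k_\cB$ over all discs with $2\leq k_\cB\leq N/2$.

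\begin{prop}\label{prop:Arakelov}
Suppose that $\omega_T\neq0$, and that all cross-ratios of $T$ are units outside a finite set $\Sigma$. Then, for any choice of the local coordinates,
\[\sum_{v\in\Sigma}\ell_v(T)\leq12N(2g+|\Sigma|).\]
\end{prop}

Over $\C$, the inequality \eqref{eq:Arakelov} below is Arakelov's inequality for the hyperelliptic curve branched at $T$, written by means of the Cornalba--Harris formula \cite{CH88}. The following direct proof works in every characteristic.

\begin{proof}
Let $v\in\Sigma$ and $\partial=\pi\,d/d\pi$. We claim that for any distinct $z_1,\dots,z_k\in\fo_v$ and any $f_1,\dots,f_k\in\fo_v[x]+y\fo_v[x]$,
\[\ord_v\det\bigl(f_l(z_j,\partial z_j)\bigr)\geq\sum_\cB\lfloor k_\cB^2/4\rfloor.\]
We prove this with the sum restricted to discs modulo $\pi,\dots,\pi^J$, by induction on $J$. The case $J=0$ is integrality.

By Laplace expansion we may assume that all $z_j$ are congruent modulo $\pi$, say $z_j=c+\pi u_j$ with $c\in\kappa$. Then $\partial z_j=\pi u_j+\pi\partial u_j$. So each column is an $\fo_v$-combination of the columns $(\pi^au_j^a)_j$ and $(\pi^{a+1}u_j^a\partial u_j)_j$ with $a\geq0$. The exponents of $\pi$ that occur here are $0,1,1,2,2,\dots$, and the first $k$ of them add up to $\lfloor k^2/4\rfloor$. Expand the determinant multilinearly and apply the induction hypothesis to the $u_j$. This proves the claim.

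We also have $\ord_vV(T)=\sum_\cB\binom{k_\cB}2$. Computing $\omega_T$ with $\partial$ and $d\pi/\pi$ in place of $\delta$ and $dt$, we obtain
\[\frac{\ord_v\omega_T}{N-1}\geq\sum_\cB\chi(k_\cB)-q,\qquad\text{where}\quad\chi(k)=\Bigl\lfloor\frac{k^2}4\Bigr\rfloor-\frac{N}{2(N-1)}\binom k2.\]
For $v\notin\Sigma$, there is a coordinate in which the points of $T$ are integral and distinct modulo $\pi$. Computing with $d/d\pi$ shows that $\ord_v\omega_T\geq0$. Since $\deg\omega_T=q(N-1)(2g-2)$, we conclude that
\begin{equation}\label{eq:Arakelov}
\sum_{v\in\Sigma}\sum_\cB\chi(k_\cB)\leq q(2g-2+|\Sigma|).
\end{equation}
Finally, $\chi(0)=\chi(N)=0$, and $\chi(k)\geq(k-1)(N-k-1)/(4(N-1))$ for $0<k<N$. Thus $\chi\geq0$, and $\chi(k)\geq k/24$ for $2\leq k\leq N/2$.
\end{proof}

\subsection{The lower bound for the canonical height}
At a bad place, a large set of small energy must have large $\ell_v$.

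\begin{lemma}\label{lem:local}
Let $A,B\in\N$. There are $\theta>0$ and $N_1$, depending only on $d,A,B$, with the following property. Suppose that $1\leq\rho_v\leq A$ and that the coordinate is $v$-minimal. If $T\subset\fo_v$ has $N\geq N_1$ points and $e_v(T)\leq\theta$, then $\ell_v(T)\geq BN$.
\end{lemma}

\begin{proof}
On $\fo_v$ we have $G_v(x,y)=\ord_v(x-y)+O(A)$. If a disc modulo $\pi^j$ contains more than half of $T$, then $e_v(T)\geq j/4-O(A)$. So for $\theta\leq1$ such a $j$ is at most some integer $j_0(d,A)$. Put $J=j_0+2B$, and call a point of $T$ \emph{isolated} if it is alone in its disc modulo $\pi^J$. If at most half of the points are isolated, then the discs with $j_0<j\leq J$ give $\ell_v(T)\geq BN$.

If the lemma is false, there is thus a sequence $(K_i,v_i,\varphi_i,T_i)$ with $|T_i|\geq i$ and $e_{v_i}(T_i)\leq1/i$, in which at least half of each $T_i$ is isolated. Fix $N\leq i$, and let $U$ be a random $N$-element subset of $T_i$. With probability at least $1/3$, a quarter or more of its points are isolated. By Lemma~\ref{lem:Baker}, the variable $e_{v_i}(U)+C_4A/\sqrt N$ is nonnegative, and its mean is at most $1/i+C_4A/\sqrt N$. Hence some $U=U_{N,i}$ has at least $N/4$ isolated points and satisfies $e_{v_i}(U)\leq3/i+2C_4A/\sqrt N$.

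Identify the completion of $\fo_{v_i}$ with $\kappa_i[[\pi]]$, and let $\kappa^*$ be an ultraproduct of the $\kappa_i$. Taking classes coefficient by coefficient gives a ring homomorphism $\prod_i\kappa_i[[\pi]]\to\kappa^*[[\pi]]$, under which orders pass to the limit. The lifts $\Phi_i$ of norm $1$ go to a lift $\Phi$ with $\ord\Res\Phi\leq A$. This defines a map $\varphi$ of degree $d$ over $F=\kappa^*((\pi))$. No $\PGL_2(F)$-conjugate of $\varphi$ has good reduction. Indeed, this would be a condition on finitely many coefficients, and it would force $\rho_{v_i}=0$ for almost all $i$.

For fixed $N$, the energy bound keeps $\ord(x-y)$ bounded on $U_{N,i}$. So these sets have a limit $U_N\subset\kappa^*[[\pi]]$ with $N$ elements, of which at least $N/4$ are isolated. By \eqref{eq:escape} the Green's functions pass to the limit, so $e(U_N)\leq2C_4A/\sqrt N$.

We now use two facts about the canonical measure $\mu$ of $\varphi$ on the Berkovich line over the completed algebraic closure of $F$.
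\begin{itemize}
\item If $|U_N|\to\infty$ and $\limsup e(U_N)\leq0$, then the uniform measures $\mu_N$ on $U_N$ converge weakly to $\mu$. This is the local step of the equidistribution theorem \cite[Section~10.3]{BR10}.
\item The measure $\mu$ has no atom at the Gauss point unless $\varphi$ has good reduction \cite[Th\'eor\`eme~E]{FRL10}, \cite[Section~10.4]{BR10}.
\end{itemize}

Pass to a subsequence along which $\tau(\cB)=\lim\mu_N(\cB)$ exists for every disc $\cB$; here we also allow $\cB=\kappa^*[[\pi]]$. Let $\zeta_\cB$ be the Berkovich point attached to $\cB$. Every neighborhood of $\zeta_\cB$ contains all but finitely many of the maximal proper subdiscs $\cB'$ of $\cB$. Applying weak convergence to closed neighborhoods, we get
\[0\leq\tau(\cB)-\sum_{\cB'}\tau(\cB')\leq\mu(\{\zeta_\cB\}).\]
The right side is zero, because $\zeta_\cB$ is a $\PGL_2(F)$-translate of the Gauss point. By induction, the numbers $\tau(\cB)$ for the discs modulo $\pi^J$ add up to $1$. So finitely many of these discs contain $7/8$ of $U_N$ for all large $N$ in the subsequence. They contain a bounded number of isolated points, and this is a contradiction.
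\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}(b)]
It suffices to prove
\[\text{(i)}\ \ h(\psi)\ll g+\hhat(\alpha)\ \text{ for some conjugate $\psi$},\qquad\text{(ii)}\ \ \hhat(\alpha)\geq c(d,g),\]
since (ii) for $g=0$ shows that $1\ll g+\hhat(\alpha)$. In Steps 1--3 we assume that $(\varphi,\alpha_M)$ does not descend, where $M$ is large enough for our uses of Lemma~\ref{lem:nondegenerate}. This $M$ depends only on $d$ for (i), and only on $d$ and $g$ for (ii).

\emph{Step 1.} Choose the coordinate with $(\alpha_0,\alpha_1,\alpha_2)=(0,1,\infty)$. Let $M_1\geq2d+1$ be given by Lemma~\ref{lem:nondegenerate} for $q=1$. Then $\delta\alpha_k\neq0$ for some $3\leq k\leq M_1$.

Mason's theorem \cite{Mas84} says that $h(z)\leq2g-2+|\Sigma|$ if $\delta z\neq0$ and both $z$ and $1-z$ are units outside $\Sigma$. With $\Sigma=\Sigma_{M_1}$, it applies to $\alpha_k$. For each other $3\leq j\leq M_1$, it applies to $\alpha_j$ or to $\alpha_k/\alpha_j$. So $h(\alpha_j)\ll g+|\Sigma_{M_1}|$ for all $j\leq M_1$. By \eqref{eq:interp} and Lemma~\ref{lem:collisions} with small $\epsilon$, there is an integer $C_5(d)$ such that
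\begin{equation}\label{eq:Szpiro}
\rho\leq2d\,h(\varphi)\leq C_5(g+s+\hhat(\alpha)).
\end{equation}

\emph{Step 2.} Let $A\geq1$ and $B\geq192$ be integers. We claim that
\begin{equation}\label{eq:s}
\rho\leq As\quad\Longrightarrow\quad s\leq96g/B+O_{A,B}(\hhat(\alpha)).
\end{equation}
At least $s/2$ places satisfy $1\leq\rho_v\leq2A$. Take $\theta$ and $N_1$ from Lemma~\ref{lem:local} for $(2A,B)$, and take an even $N\geq\max(4,N_1)$ with $C_4A/\sqrt N\leq\theta/8$. Lemma~\ref{lem:nondegenerate} gives $M_2$ and an $N$-element set $T\subset\{\alpha_0,\dots,\alpha_{M_2}\}$ with $\omega_T\neq0$. At each place we use a $v$-minimal coordinate in which $T$ is integral; one exists because $\kappa$ is infinite.

By \eqref{eq:sumG} and Lemma~\ref{lem:Baker}, the number of places with $e_v(T)>\theta$ is at most
\[\bigl(C_4\rho/\sqrt N+2d^{M_2}\hhat(\alpha)\bigr)/\theta\leq s/8+O_{A,B}(\hhat(\alpha)).\]
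Lemma~\ref{lem:collisions} gives $|\Sigma_{M_2}|\leq2s+O_{A,B}(\hhat(\alpha))$. By Proposition~\ref{prop:Arakelov}, the number of places in $\Sigma_{M_2}$ with $\ell_v(T)\geq BN$ is therefore at most
\[24g/B+s/8+O_{A,B}(\hhat(\alpha)).\]
By Lemma~\ref{lem:local}, these two numbers add up to at least $s/2$. This proves \eqref{eq:s}.

\emph{Step 3.} If $s\leq g+\hhat(\alpha)$, then (i) follows from \eqref{eq:Szpiro}. Otherwise $\rho\leq2C_5s$, and \eqref{eq:s} with $B=192$ gives $s\ll g+\hhat(\alpha)$. So (i) follows again.

For (ii) we may assume that $\hhat(\alpha)\leq1$. If $s\geq1$, then $\rho\leq C_5(g+2)s$, and \eqref{eq:s} with $B=192(g+1)$ gives $1/2\ll_g\hhat(\alpha)$. If $s=0$, then $(d+1)\hhat(\alpha)=\sum_vG_v(\alpha_0,\alpha_1)$ is an integer. It is not zero, for otherwise Lemma~\ref{lem:collisions} would give $\Sigma_{M_1}=\emptyset$, and the point $\alpha_k$ of Step~1 would be constant.

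\emph{Step 4.} Suppose finally that $(\varphi,\alpha_M)$ descends, and choose a coordinate in which both are defined over $K_0$. By hypothesis $\alpha\notin\bP^1(K_0)$, which forces $p>0$. Let $z$ be the last point of the orbit outside $\bP^1(K^p)$. By the chain rule, $z$ is a critical point of $\varphi$.

Suppose that, after a further change of coordinate over $K^p$, both $\varphi$ and $\alpha_{eM}$ are defined over $K^{p^e}$. The critical point $z$ has degree $p^e$ over that field. Since $\varphi$ is separable, $p^e\leq2d-2$. Take $e\geq1$ maximal. Then Steps 1--3 apply to $(\varphi,\alpha_{eM})$ over $K^{p^e}$, which also has genus $g$. Heights relative to the two fields differ by the bounded factor $p^e$, and $\hhat(\alpha_{eM})=d^{eM}\hhat(\alpha)$. So (i) and (ii) follow.
\end{proof}

\subsection{Multiple values}
We return to the setting of Section~\ref{subsec:small}, with function fields $K_i$ whose characteristics may vary. The derivations $\delta$ act on the separable closure of $K^*$. Proposition~\ref{prop:multiple nf} fails here: if $a=t+z^p$, then $t+c$ is a multiple value of $a$ for every constant $c$. We show that every such failure comes from a differential equation.

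\begin{prop}\label{prop:multiple ff}
Suppose that a large element $a$ has at least $46$ multiple values. Then there is $R\in\cK(x)$ of degree at most $5$ that is solved by $a$ and by every multiple value of $a$.
\end{prop}

\begin{proof}
For functions on places, write $f_1\preceq f_2$ if $\int\max(0,f_1-f_2)=o(H)$. Let $L$ be as in (S2). On $L$, the zeros of $dt$ have total order at most $2g_L-2+2[L:K]h(t)=o(H)$. So for $z\in L^\times$ we have $h(\delta z)\leq2h(z)+o(H)$ and $\ord^+z-1\preceq\ord^+\delta z$. In particular $\cK^s$ is stable under $\delta$, and each multiple value $r$ satisfies
\begin{equation}\label{eq:double}
\ord^+(a-r)\preceq2\ord^+(\delta a-\delta r).
\end{equation}

\emph{Step 1: an algebraic relation.} Choose $35$ multiple values $r$. Let $W\in\cK^s[x,y]$ be a nonzero polynomial, of degree at most $5$ in each variable, that vanishes at the $35$ points $(r,\delta r)$. Suppose that $W(a,\delta a)\neq0$. The Taylor expansion of $W$ at $(r,\delta r)$ and \eqref{eq:double} give $\frac12\ord^+(a-r)\preceq\ord^+W(a,\delta a)$. For $r\neq r'$ we have
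\[\min\bigl(\ord^+(a-r),\ord^+(a-r')\bigr)\leq\ord^+(r-r'),\]
so the sum of the $35$ functions $\frac12\ord^+(a-r)$ obeys the same bound. Integrating, we get
\[\tfrac{35}2h(a)\leq5h(a)+5h(\delta a)+o(H)\leq15h(a)+o(H),\]
which is absurd. Hence $W(a,\delta a)=0$. Replacing $W$ by a factor, we may assume that it generates the ideal of relations of $(a,\delta a)$ over $\cK^s$, and that one of its coefficients is $1$.

\emph{Step 2: separability.} Suppose that $W_y=0$. Then $\Omega$ has characteristic $p>0$ and $W\in\cK^s[x,y^p]$. Differentiating the relation shows that $W$ divides $yW_x+W^\delta$. As $1,y,\dots,y^{p-1}$ is a basis over $\cK^s[x,y^p]$, it divides both $W_x$ and $W^\delta$. By degrees and the normalization, both vanish. So $W$ is a $p$-th power in $\cK^s[x,y]$, a contradiction.

Thus $\delta a$ is separable over $\cK(a)$. We replace $W$ by its irreducible factor over $\cK$ that vanishes at $(a,\delta a)$.

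\emph{Step 3: fibers over multiple values.} The field $F=\cK(a,\delta a)$ is the function field of a smooth projective curve over $\cK$. Let $r$ be any multiple value, and let $P$ be a point of this curve with $a(P)=r$. We claim that $(\delta a)(P)=\delta r$.

By Riemann--Roch there is a nonconstant $f\in F$ whose only zero is $P$. If $z\in F^\times$ vanishes at $P$, then $1/f$ is integral over $\cK[1/z]$. Hence $\ord^+f\preceq k\ord^+z$ for some $k\in\N$; this is trivially true for $z=0$ as well. Put $u=\delta a-\delta r$, suppose that $u$ does not vanish at $P$, and let $c\in\cK$ be the value of $1/u$ at $P$. Apply the last remark to $a-r$ and to $1/u-c$, and use \eqref{eq:double}. For some $k$ we obtain
\[\ord^+f\preceq k\min\bigl(\ord^+u,\ \ord^+(1/u-c)\bigr)\leq k\ord^-c.\]
So $f$ is small, contrary to $f\notin\cK$. This proves the claim.

\emph{Step 4.} By the claim, $W(r,y)$ has no root other than $\delta r$ when $r$ is a multiple value. On the other hand, the product of the leading coefficient and the discriminant of $W$ in $y$ is a nonzero polynomial in $x$ of degree at most $45$. Away from its roots, $W(r,y)$ has $\deg_yW$ distinct roots. Hence $\deg_yW=1$, and $\delta a=R(a)$ with $\deg R\leq5$. The claim now says that every multiple value solves $R$.
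\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:proof}

Admissible pairs exist only if $\varphi$ is separable. If $(\varphi,\alpha_m)$ does not descend, then neither does $(\varphi,\alpha)$. So Theorem~\ref{thm:height} applies throughout.

\subsection{A sequence of counterexamples}
Suppose that part (a) or part (b) of Theorem~\ref{thm:count} is false. For each $i$ choose a counterexample with $C_2=i$, and put $H=d^{m+n}\hhat(\alpha)$. Then $m+n\to\infty$, and $\hhat(\alpha)$ and $\gamma$ are $o(H)$. In case (a), $N_\cP=o(H)$. In case (b), each of $N_{\cP'\setminus S}$, $N_S$ and $\hhat(\infty)$ is $o(H)$.

We pass to the coordinate given by Theorem~\ref{thm:height}, and write $\xi$ for the point that was at infinity. Then
\begin{equation}\label{eq:phi small}
(1+h(\varphi))\log(3n)=o(H).
\end{equation}
In particular $H\to\infty$, and we are in the setting of Section~\ref{subsec:small}. The map $\varphi$ is defined over $\cK^s$, and its set of bad places is negligible. By \eqref{eq:basic}, a point $z$ is small exactly when $\hhat(z)=o(H)$. There are two cases.
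\begin{itemize}
\item[(I)] $n\to\infty$. Put $\nu=m+n$ and $b=\alpha_m$. If $m\geq1$, take $\eta$ as in Definition~\ref{def:A}(i). If $m=0$, let $\eta$ be a preimage of $\alpha$ at which $\varphi$ is unramified and over which it is dynamically unramified.
\item[(II)] $n$ is constant for almost all $i$, so $m\to\infty$. Put $\nu=m$, and take $b=\beta$ and $\eta$ as in Definition~\ref{def:A}(ii).
\end{itemize}
In both cases $b$ and $\eta$ are small, $\varphi(\eta)=b$, and $\eta$ is not periodic. For (b), the point $\xi$ is small and different from $b$.

For fixed $\ell\geq0$, the element $a_\ell=\alpha_{\nu-\ell}$ is large. For $\ell\geq1$, let $U_\ell$ be the set of $r\in\bP^1(\Omega)$ such that $\varphi^{\ell-1}(r)=\eta$ and $\varphi^\ell$ is unramified at $r$. These points are small and separable over $K^*$.

\begin{lemma}\label{lem:U}
We have $|U_\ell|\to\infty$ as $\ell\to\infty$. Every finite point of $U_\ell$ is a multiple value of $a_\ell$.
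\end{lemma}

\begin{proof}
The sets $U_\ell$ are nonempty by the choice of $\eta$, and pairwise disjoint since $\eta$ is not periodic. Given $k$, it follows that $U_\ell$ contains no critical value of $\varphi^k$ when $\ell$ is large. Then $|U_{\ell+k}|\geq d^k$.

Fix a finite point $r\in U_\ell$. By (S1), outside a negligible set of places the following hold:
\begin{itemize}
\item $\varphi$ has good reduction, $r$ is integral, and the reduction of $\varphi^\ell$ is unramified at $r$;
\item in case (I) with $m\geq1$, the point $\eta$ does not meet $\alpha_{m-1}$;
\item in case (II), no two of $\eta,\beta,\dots,\varphi^{n-1}(\beta)$ meet, and the multiplier of $\beta$ does not reduce to $1$;
\item for (b), the place does not lie over $S$, and $b$ does not meet $\xi$.
\end{itemize}
In case (I) we also discard the places at which $\alpha_m$ meets $\alpha_{m+n/q}$ for some prime number $q\mid n$. By \eqref{eq:basic} and \eqref{eq:phi small}, their mass is
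\[\ll\bigl(d^{-n/2}H+1+h(\varphi)\bigr)\log n=o(H).\]

Let $w\mid\fp$ be a remaining place with $k=\ord_w(a_\ell-r)>0$. Then $\alpha_{\nu-1}$ meets $\eta$. Since the reduction of $\varphi^\ell$ is unramified at $r$, we also have $i_w(\alpha_\nu,b)=k$.

In case (I) this says that $i_\fp(\alpha_{m+n},\alpha_m)=k$, and $\alpha_m$ has exact period $n$ modulo $\fp$. Its periodic preimage modulo $w$ is $\eta$, so $\alpha_{m-1}$ is not periodic modulo $\fp$ when $m\geq1$.

In case (II), $\alpha_m$ reduces to $\beta$, which has exact period $n$ modulo $w$, while $\alpha_{m-1}$ reduces to $\eta$, which is off the cycle. As the multiplier does not reduce to $1$, we have $i_\fp(\alpha_{m+n},\alpha_m)=i_w(\alpha_m,\beta)=k$.

In both cases $\alpha$ has portrait $(m,n)$ modulo $\fp$, and $k$ is an integer. If $k=1$, then $\fp\in\cP$; for (b), moreover, $\fp\in\cP'\setminus S$, because $\alpha_m$ does not meet $\xi$. So the places with $k=1$ form a negligible set.
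\end{proof}

For number fields, Lemma~\ref{lem:U} contradicts Proposition~\ref{prop:multiple nf}. This proves Theorem~\ref{thm:count} in that case.

\subsection{The function field case}\label{subsec:ff}
By Lemma~\ref{lem:U} and Proposition~\ref{prop:multiple ff}, for all large $\ell$ there is $R_\ell\in\cK(x)$ of degree at most $5$ that is solved by $a_\ell$ and by the finite points of $U_\ell$. We consider only such $\ell$.

Differentiate $a_\ell=\varphi(a_{\ell+1})$. Since $a_{\ell+1}$ is transcendental over $\cK$, we get $R_{\ell+1}\to R_\ell$. Lemma~\ref{lem:Riccati}(a) gives $d^3\pol(R_\ell)\leq\pol(R_{\ell+3})\leq5$. So every $R_\ell$ is a Riccati equation.

Put $u_\ell=R_\ell-R_{\ell+1}$. If $u_\ell=0$ for some $\ell$, then $R_\ell\to R_\ell$, and both $\alpha_\nu$ and $b$ solve $R_\ell$. One of these points is $\alpha_m$. By Lemma~\ref{lem:Riccati}(b), the pair $(\varphi,\alpha_m)$ then descends for almost all $i$, a contradiction.

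So every $u_\ell$ is a nonzero polynomial of degree at most $2$, and $u_\ell\circ\varphi=\varphi'u_{\ell+1}$. It follows that
\[(u_\ell/u_{\ell+1})\circ\varphi^2=u_{\ell+2}/u_{\ell+3}.\]
The right side has degree at most $2<d^2$, so $u_\ell/u_{\ell+1}$ is a constant $\lambda\in\cK$. Fix $\ell$, and put $R=R_{\ell+2}$ and $u=u_{\ell+1}$. Then $u$ is an eigenfield with eigenvalue $\lambda$, and $R\to R+u$. Moreover $u(\alpha_\nu)\neq0$, since $\alpha_\nu$ is large. The equation $R$ is solved by $a_{\ell+2}$ and by some $r\in U_{\ell+2}$.

These finitely many relations hold for almost all $i$, and we now fix one such $i$. Let $f(c)=1+\lambda c$. For every $c\in\overline K$ we have
\begin{equation}\label{eq:pencil}
R+cu\ \to\ R+f(c)u.
\end{equation}
Hence both $\alpha_\nu$ and $b$ solve $R+c_0u$, where $c_0=f^{\ell+2}(0)$.

Let $z=\varphi^n(b)$. This point is $\alpha_\nu$ in case (I) and $b$ in case (II), so it solves $R+c_0u$. By \eqref{eq:pencil} it also solves $R+f^n(c_0)u$. The vector field $u$ does not vanish at $z$; in case (II) this is Lemma~\ref{lem:resonant}. Therefore $f^n(c_0)=c_0$.

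By Lemma~\ref{lem:resonant} we have $\lambda^n\neq1$, so $f^n$ has only one fixed point. Thus $f(c_0)=c_0$, that is, $R+c_0u\to R+c_0u$. Since $\alpha_m$ solves this equation, $(\varphi,\alpha_m)$ descends by Lemma~\ref{lem:Riccati}(b). This contradiction completes the proof of Theorem~\ref{thm:count}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:height}, $\hhat(\alpha)\geq c$, where $c>0$ depends only on the data allowed for $C_1$. For large $C_1$, the hypothesis on $m+n$ makes $c\,d^{m+n}/C_2$ larger than $\gamma+N_S$ in part (a), and larger than $\gamma+N_S+\hhat(\infty)$ in part (b). Theorem~\ref{thm:count} then gives the required prime.
\end{proof}

\begin{remark}\label{rem:upper}
By \eqref{eq:sumG} and the bound $G_v\geq-O(\rho_v)$, we have $N_\cP\leq\hhat(\alpha_{m+n})+\hhat(\alpha_m)+O(\rho)$. Combined with Theorems~\ref{thm:count} and~\ref{thm:height}, this shows that $N_\cP\asymp d^{m+n}\hhat(\alpha)$ once $m+n$ is large in terms of $K$ and $d$.
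\end{remark}

\subsection{Admissible periods}
In characteristic $0$ the set $A_2(\varphi)$ is cofinite, by \cite[Section~7]{GNT18}. Applying our theorem to a generic point, as is done there, gives a uniform statement in every characteristic.

\begin{prop}\label{prop:A2}
There is $C_6(d)$ with the following property. Let $\varphi$ be a separable map of degree $d\geq2$ over an algebraically closed field $\kappa$, and let $n\geq C_6(d)$. Then $n\in A_2(\varphi)$ if and only if $n$ is not resonant.

Resonance never occurs in characteristic $0$. In characteristic $p$, the integer $n$ is resonant exactly when $\varphi$ is conjugate to $\lambda x+\psi(x^p)$ with $\lambda^n=1$, or to $x^k\psi(x^p)$ with $k^n\equiv1\pmod p$, for some $\psi\in\kappa(x)$.
\end{prop}

\begin{proof}
Up to a scalar and a change of coordinate, an eigenfield is $1$ or $x$. Solving $\varphi'=\lambda$ and $x\varphi'=\lambda\varphi$ gives the description of resonance; in characteristic $0$ the only solutions have $\lambda=\pm d$. A resonant $n$ is not in $A_2(\varphi)$, by Lemma~\ref{lem:resonant}.

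For the converse, note that case (I) above used the hypothesis $n\in A_2(\varphi)$ only to know that $n$ is not resonant. So, after enlarging $C_2$, Theorem~\ref{thm:count}(a) holds over function fields for all $m\in A_1(\varphi,\alpha)$ and all nonresonant $n\geq C_2$. We apply this with $K=\kappa(t)$, $\alpha=t$ and $m=0$. Resonance is a linear condition over $\kappa$, so it is unaffected by extending the field.

The pair $(\varphi,t)$ does not descend. Otherwise its orbit would solve the Riccati equation $R=-\sigma^\delta/\sigma'$, with $\sigma$ as in Definition~\ref{def:descend}. Then $R(t)=1$, and $R\circ\varphi=\varphi'R$ because $\varphi^\delta=0$. This would make every $n$ resonant.

As $\hhat(t)=1$ and $g_K=0$, we obtain at least $d^n/C_2-1$ simple zeros of $\varphi^n(x)-x$ of exact period $n$. At most $(2d-2)n$ of them lie in the orbits of critical points. For large $n$ one of them, say $\beta$, lies in no such orbit. Then $\varphi$ is unramified at every iterated preimage of $\beta$, and so $n\in A_2(\varphi)$.
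\end{proof}

\end{document}
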